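# ESTIMATION OF SUMS OF RANDOM VARIABLES: OPTIMALITY OF THE "$u,v$" METHOD AT ALL CONFIDENCE LEVELS

Claude

*Autonomous unpublished manuscript*

We study prediction intervals for a sum of functions of observable and unobservable variables attached to independent units. The units may all be different, and no smoothness, moment or identifiability condition is imposed. For fixed designs, estimators which treat the units separately and add the results are proved to be minimax at every sample size and confidence level, up to universal constants. When the units can be examined sequentially at a cost, interaction between them gains at most a factor of order $\log\log(1/\alpha)$ at error probability $\alpha$, provided that the additive procedure is allowed an error probability of order $\alpha^{1-\eta}$. The iterated logarithm is sharp. The underlying information bound is a sum of one-unit quantities, and is derived by continuing a least favorable prior into the complex plane.

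**1. Introduction.** An insurer wants an interval which contains, with probability $1-\alpha$, the total accident intensity of a group of policyholders. May it assess each file separately and add the results, or is there much to be gained by reading the files together? The same question arises whenever a sum

$$
S_n\equiv\sum_{j=1}^n u_j(X_j,\theta_j) \tag{1.1}
$$

is to be estimated from the $X_j$, the $\theta_j$ being hidden. Robbins [10] proposed the "$u,v$" estimators

$$
\widehat S_n=\sum_{j=1}^n v_j(X_j), \tag{1.2}
$$

with $v_j-u_j$ having conditional mean zero given $\theta_j$. We use the name for all estimators of the form (1.2), possibly biased or randomized.

Zhang [13] developed an asymptotic efficiency theory for (1.1). In i.i.d. mixture models with a convex class of mixing distributions, he showed that efficient estimators are asymptotically of the form (1.2) if Robbins' equation has a square integrable solution, and that otherwise no regular estimator exists. This leaves open what should be done in the second case, which includes the species problem. Nor does the theory cover dissimilar units, heavy tails, small error probabilities, or designs in which the statistician decides how closely to examine each unit.

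We treat all these cases together. Let $\alpha_n^*(\delta)$ be the minimax probability of an error larger than $\delta$, and let $\alpha_n^{uv}(\delta)$ be the same quantity for "$u,v$" estimators. In every fixed design,

$$
\alpha_n^{uv}(K\delta)\le K\alpha_n^*(\delta), \tag{1.3}
$$

where $K$ is a universal constant. In sequential designs we add the cost of the observations to the error. A general procedure may move back and forth among the units, while a "$u,v$" procedure examines each in isolation. We prove that $\alpha_n^*(\delta)\le\alpha$ implies

$$
\alpha_n^{uv}\big(\delta\lambda^{-1}\log(1/\alpha)\big)\le\alpha(2\lambda)^{K\lambda}
\qquad\text{for all }\lambda\ge1. \tag{1.4}
$$

This gives the iterated logarithm stated above, and an example shows that it cannot be removed.

The closest earlier results for fixed designs concern linear functionals. Donoho and Liu [2] related their minimax rates over convex models to a modulus of continuity. Juditsky and Nemirovski [6] proved that affine estimators are nearly minimax at each confidence level in a class of convex models. Such results apply to $ES_n$, whose estimation can be much harder than that of $S_n$. Polyanskiy and Wu [9] obtained minimax rates in squared error for additive functionals of fixed $\theta_j$, with a common kernel and under further conditions.

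Sequential allocation has been studied for particular functionals by Giles and Haji-Ali [4] and by Wang, Baharav, Han, Jiao and Tse [12]. Lee and Valiant [8] reduced Hellinger and Kullback–Leibler bounds for interactive procedures to one-unit bounds, and found the optimal expected sample size for estimating a proportion of biased coins. We know of no earlier version of (1.3) or (1.4) for general sums. Our constants are not sharp, so the results do not replace the efficiency theory of [13] where it applies.

Fixed and sequential designs are considered in Sections 2 and 3. The general information bound is stated in Section 4, and all proofs are given in Section 5. Throughout, $K$ denotes a universal constant whose value may change from line to line.

**2. Fixed designs.** Let $\theta_j\sim G_j$ be independent, where $G_j$ is an unknown member of a nonempty convex class $\mathcal G_j$ of distributions on a measurable space. If $\mathcal G_j$ contains all distributions, the worst case over the $G_j$ is the worst case over unknown constants $\theta_j$. Thus, the compound problem is included.

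2.1. *Optimality of additive estimators.* Suppose the pairs $(X_j,\theta_j)$ are independent and $X_j|\theta_j$ has density $f_j(x|\theta_j)$ with respect to a $\sigma$-finite measure $\nu_j$. The functions $f_j$ and $u_j$ are only assumed to be jointly measurable. Put $U_j\equiv u_j(X_j,\theta_j)$ and $\Delta\equiv|\widehat S_n-S_n|$. For $\delta>0$ define

$$
\alpha_n^*(\delta)\equiv\inf\ \sup_{G_1,\ldots,G_n}P\{\Delta>\delta\}, \tag{2.1}
$$

with the infimum over all randomized estimators. Define $\alpha_n^{uv}(\delta)$ by restricting the infimum to (1.2), where the $v_j$ may be randomized independently. Clearly $\alpha_n^*\le\alpha_n^{uv}$.

THEOREM 2.1. *There is a universal constant $K$ such that* (1.3) *holds in every fixed design, for all $n\ge1$ and $\delta>0$.*

REMARK 2.1. Thus, any fixed-width prediction interval for $S_n$ can be replaced by one centered at a "$u,v$" estimator, at the price of constant factors in its width and error probability. The $v_j$ depend on the confidence level and on the classes $\mathcal G_j$.

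2.2. *Examples.* Theorem 2.1 applies to the following problems from [13], with no model for the unknown intensities.

EXAMPLE 2.1. Let $X_j\sim\text{Poisson}(t_j\theta_j)$ with known, unequal exposures $t_j$. The utility $\theta I\{x=a\}$ gives the motorist problem. The utility $I\{x=a,\theta>\theta_*\}$ counts the dangerous drivers in the selected group. Robbins' equation has no solution in the second case.

EXAMPLE 2.2. Let $X_j\sim\text{Poisson}(\theta_j)$ be the counts of $n$ candidate species. With $u_j=I\{x=0\}(1-e^{-t\theta})$, $S_n$ is the conditional expectation of the number of new species in a further sample $t$ times as large.

EXAMPLE 2.3. Let $\theta_j$ be the population frequency of the $j$th cell of a table and $X_j\sim\text{binomial}(\theta_j,\pi_j)$, with known sampling fractions $\pi_j$. With $u_j=I\{x=1\}/\max(\theta,1)$, $S_n$ is a global disclosure risk.

**3. Sequential designs.** A motorist can be followed for another year, and a site can be searched again for species. We now allow such decisions to depend on the data.

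3.1. *The price of treating units separately.* Let $\theta_j$ and $\mathcal G_j$ be as before. Each unit has a finite set of actions and admits a bounded number of actions in all. Its history is the list $x$ of its past actions and responses. Given all states and past observations, the response of unit $j$ to action $a$ has a jointly measurable density $f_j(y|x,a,\theta_j)$ with respect to $\nu_j$.

Let $X_j$ be the final, possibly empty, history. It determines a utility $U_j\equiv u_j(X_j,\theta_j)$ and a cost $C_j\equiv c_j(X_j)\ge0$, with arbitrary real measurable $u_j$ and $c_j$.

A *procedure* uses a random seed and all the data so far to choose the next unit and action, or to stop and report $\widehat S_n$. A *"$u,v$" procedure* applies independent one-unit procedures to the $n$ units and adds their reports $v_j$. We define $\alpha_n^*$ and $\alpha_n^{uv}$ as in (2.1), now with

$$
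\Delta\equiv|\widehat S_n-S_n|+C,\qquad C\equiv\sum_{j=1}^nC_j. \tag{3.1}
$$

Since utilities and costs can be rescaled separately, (3.1) expresses, up to a factor 2, any joint requirement on accuracy and budget.

THEOREM 3.1. *There is a universal constant $K$ such that, in every sequential design, $\alpha_n^*(\delta)\le\alpha$ with $0<\alpha\le1/e$ implies* (1.4). *In particular, for $0<\eta\le1$,*

$$
\alpha_n^{uv}\Big(K\eta^{-1}\delta\log\{2\log(1/\alpha)\}\Big)\le K\alpha^{1-\eta}. \tag{3.2}
$$

REMARK 3.1. The constant does not depend on the number of actions. Unbounded numbers of actions are also covered if the cost of a unit tends to infinity uniformly with the length of its history, since very long histories then have $\Delta>\delta$.

REMARK 3.2. For identical units, the proof uses only distributions with $G_1=\cdots=G_n$. Hence a procedure which works in the i.i.d. model already yields a "$u,v$" procedure satisfying (1.4) for unequal $G_j$.

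3.2. *The iterated logarithm is necessary.* Take $n=d^2$ units with $U_j=\theta_j\in\{-d,d\}$ and unrestricted $G_j$. Each unit admits $d$ actions. An action either tosses a coin, which is free and shows heads with probability $e^{-4}$ regardless of $\theta_j$, or reads $\theta_j$ exactly. Reading is free once the unit has shown a tail. Otherwise, reading it as its $k$th action costs $k/d$.

THEOREM 3.2. *In this design, for integers $d\ge e^8$,*

$$
\alpha_n^*(1)\le d^{-d},\qquad
\alpha_n^{uv}(\delta)\ge\tfrac12e^{-4(\delta+1)d},\quad 0<\delta<d.
$$

REMARK 3.3. Put $\alpha=d^{-d}$ and fix $0<c\le1$. Then $\alpha_n^{uv}(\delta)\le K\alpha^c$ forces $\delta\ge(c/4-o(1))\log\log(1/\alpha)$. Thus, the order in (3.2) is sharp, and (1.3) is false for sequential designs.

**4. General information bounds.** Theorem 3.1 follows from bounds expressed through one number for each unit. Fix $M>1$ and let

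$$
\varphi(w,c)\equiv\min\{e^{|w|+c}-1-|w|,\ e^M\},\qquad
\tau(w)\equiv\max\{-1,\min(w,1)\}.
$$

For a procedure $\pi$ which examines only unit $j$ and reports $v$, write $W\equiv v-U_j$. Define

$$
\Lambda_j\equiv\inf_\pi\ \sup_{G,G^+,G^-\in\mathcal G_j}
\big\{E_G\varphi(W,C_j)+E_{G^+}\tau(W)-E_{G^-}\tau(W)\big\}, \tag{4.1}
$$

and

$$
H\equiv\sum_{j=1}^n\log(1+\Lambda_j). \tag{4.2}
$$

Apart from the cost, (4.1) combines a tail term, a truncated second moment and a truncated mean, as in Kolmogorov's three-series theorem. It is a convex minimization problem which involves no other unit.

THEOREM 4.1. *There is a universal constant $K_0\ge2$ with the following property. In every sequential design and for all $M>1$:*

(i) *$\alpha_n^{uv}(M+5H+1)\le2e^{H-M}$.*

(ii) *If $\lambda\ge1$ and $H>K_0\lambda\log(2\lambda)$, then $\alpha_n^*(\lambda)\ge e^{-M}(2\lambda)^{-K_0\lambda}$.*

REMARK 4.1. The procedure in (i) solves (4.1) for each unit, subtracts a constant from each report and adds the results. Part (ii) applies to all procedures.

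**5. Proofs.** We give two lemmas and then prove Theorems 4.1, 3.1, 3.2 and 2.1, in that order.

Let $p_j(x|\theta)$ be the product of the response densities along a history $x$. Given the seed, the likelihood of the data is $\prod_jp_j(X_j|\theta_j)$. Hence, under any procedure, the states are conditionally independent given the data and the seed. The posterior of $\theta_j$ is proportional to $p_j(X_j|\theta)G_j(d\theta)$.

LEMMA 5.1. *Consider one unit, with reports in a closed interval $D\subseteq[-\infty,\infty]$. Let $\ell_i(x,\theta,v)$, $i\le k$, be bounded, measurable and continuous in $v$. Then*

$$
\min_\pi\sup_{G_1,\ldots,G_k\in\mathcal G}\sum_iE_{G_i}\ell_i
=\sup_{G_1,\ldots,G_k\in\mathcal G}\min_\pi\sum_iE_{G_i}\ell_i .
$$

PROOF. Let $a$ be a word of $r$ actions and $y=(y_1,\ldots,y_r)$. Let $s_a(y)$ be the probability that $\pi$, when fed these responses, begins with the actions $a$. Let $q_a(y,\cdot)$ be the subprobability law of its report on the event that it takes these actions and then stops. Then $s_\varnothing=1$, $s_a$ does not depend on $y_r$, and

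$$
s_a(y)=q_a(y,D)+\sum_bs_{ab}(y).
$$

Conversely, each nonnegative solution of these equations comes from a procedure, which chooses among the terms on the right with proportional probabilities.

Regard $s_a$ and $q_a$ as elements of the duals of $L_1(\nu^{r-1})$ and $L_1(\nu^r;C(D))$. By the Banach–Alaoglu theorem, the solutions form a convex weak* compact set. Each $E_{G_i}\ell_i$ is affine and continuous on this set, and is affine in $G_i$. The Kneser–Fan minimax theorem [11] permits the interchange for such a function on the product of a compact convex set and a convex set. $\square$

The next lemma is a version, with complex weights, of the tensorization behind direct product theorems for decision trees; see Drucker [3] and Ben-David and Blais [1].

LEMMA 5.2. *Let $\mu_j$ be finite complex measures and $r_j(x,\theta)$ bounded complex measurable functions. For any procedure and any statistic $\zeta$ with $|\zeta|=1$,*

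$$
\bigg|\int E_{\theta_1,\ldots,\theta_n}\Big[\zeta\prod_jr_j(X_j,\theta_j)\Big]\prod_j\mu_j(d\theta_j)\bigg|
\le\prod_j\sup_{\pi,\zeta_j}\bigg|\int E_\theta[\zeta_jr_j(X_j,\theta)]\,\mu_j(d\theta)\bigg|,
$$

*where the suprema are over one-unit procedures and their statistics with $|\zeta_j|=1$.*

PROOF. Put $w_j(x)\equiv|\int r_j(x,\theta)p_j(x|\theta)\mu_j(d\theta)|$. Define $w_j^*=w_j$ on histories of maximal length, and otherwise

$$
w_j^*(x)\equiv\max\Big\{w_j(x),\ \max_a\int w_j^*(x,a,y)\,\nu_j(dy)\Big\}.
$$

The $j$th supremum is at least $w_j^*(\varnothing)$: follow the maximizing decisions and choose $\zeta_j$ to cancel the phase.

For a fixed seed, the left-hand side is at most the integral of $\prod_jw_j(x_j)$ over the terminal records. Each action changes only one history. By backward induction, the integral over the continuations of any record is therefore at most $\prod_jw_j^*(x_j)$. Apply this to the empty record and average over the seed. $\square$

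PROOF OF THEOREM 4.1(i). Allow infinite reports, with $\varphi=e^M$ there. By Lemma 5.1, the infimum in (4.1) is attained. Let $W_j$ be the errors of independent minimizers, and let $b_j\equiv E\tau(W_j)$ under one fixed member of $\mathcal G_j$.

On $B_j\equiv\{\varphi(W_j,C_j)<e^M\}$,

$$
e^{\pm W_j+C_j}\le1\pm W_j+\varphi\le1\pm\tau(W_j)+2\varphi .
$$

The last expression is always nonnegative and $|b_j|\le1$. Thus, under every $G_j$,

$$
E\big[e^{\pm(W_j-b_j)+C_j};B_j\big]\le e^{\mp b_j}(1\pm b_j+2\Lambda_j)\le1+6\Lambda_j\le(1+\Lambda_j)^6.
$$

Moreover, $\sum_jP(B_j^c)\le e^{-M}\sum_j\Lambda_j\le e^{H-M}$. Report $\sum_j(v_j-b_j)$, replacing infinite $v_j$ by zero. Markov's inequality gives

$$
P\{\Delta>x\}\le e^{H-M}+2e^{6H-x}.
$$

Take $x=M+5H+1$. $\square$

PROOF OF THEOREM 4.1(ii). Put $b\equiv\lambda\log(2\lambda)$ and $\alpha\equiv e^{-M-K_0b}$. Suppose a procedure has $P\{\Delta>\lambda\}\le\alpha$ for all $G_1,\ldots,G_n$. We show that $H\le Kb$ if $K_0$ is large enough, with $K$ not depending on $K_0$. This proves (ii).

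*Step 1. Least favorable priors.* We continue to allow infinite reports in (4.1). This is the version of $\Lambda_j$ used in the proof of (i), and we take it as the definition throughout.

Fix $0\le h_j<\Lambda_j$, or $h_j=0$ if $\Lambda_j=0$. By Lemma 5.1, there are $G_j,G_j^\pm$ for which the expression in braces in (4.1) is at least $h_j$ for every $\pi$. For complex $t$, set

$$
G_j^t\equiv\tfrac12G_j+\tfrac14(G_j^++G_j^-)+\tfrac t8(G_j^+-G_j^-).
$$

Then $dG_j^t=(1+t\sigma_j/8)\,dG_j^0$, where $\sigma_j\equiv d(G_j^+-G_j^-)/dG_j^0$ satisfies $|\sigma_j|\le4$. For real $|s|\le1$, $G_j^s\in\mathcal G_j$ and $1/2\le dG_j^s/dG_j^0\le3/2$. Let $P_s$ and $E_s$ refer to these priors. Every one-unit procedure satisfies

$$
E_0\{2\varphi(W,C_j)+\sigma_j(\theta_j)\tau(W)\}\ge h_j. \tag{5.1}
$$

Let $m_j\equiv m_j(X_j)$ be a posterior median of $U_j$ under $G_j^0$, and put $Y_j\equiv|U_j-m_j|+C_j$.

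*Step 2. Large terms are rare.* Let $\Omega\equiv\{\sum_jY_jI\{Y_j>1\}>4\lambda\}$. We claim that

$$
P_s(\Omega)\le\alpha e^{14\lambda},\qquad|s|\le1. \tag{5.2}
$$

Call a real vector $(z_j)$ large if $\sum_j|z_j|I\{|z_j|>1/2\}>2\lambda$. In that case, some set of at most $4\lambda+1$ coordinates, each exceeding $1/2$ in modulus, already has $\sum|z_j|>2\lambda$. Since

$$
Y_jI\{Y_j>1\}\le2C_j+|U_j-m_j|I\{|U_j-m_j|>1/2\},
$$

on $\Omega$ either $C>\lambda$ or $(U_j-m_j)$ is large.

Given the data, let $(U_j')$ be an independent copy of $(U_j)$, and put $\xi_j\equiv U_j-U_j'$. The posterior under $G_j^s$ is at least one third of that under $G_j^0$. Hence $U_j'$ falls in either closed half-line with endpoint $m_j$ with probability at least $1/6$. If $(U_j-m_j)$ is large, then $(\xi_j)$ is therefore large with conditional probability at least $6^{-4\lambda-1}$.

Given the data and all $|\xi_j|$, the signs of the nonzero $\xi_j$ are independent and fair. If $(\xi_j)$ is large, then $\sum_j\xi_j>2\lambda$ with conditional probability at least $2^{-4\lambda-2}$. Finally, $P_s\{\sum_j\xi_j>2\lambda\}\le2\alpha$. Thus $P_s(\Omega)\le\alpha(1+4\cdot12^{4\lambda+1})$, which gives (5.2).

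*Step 3. Alarms.* Let $g_j\equiv\min(e^{Y_j},e^M)I\{Y_j>1\}$. Let $V_j(x)$ be the smallest conditional $P_0$-expectation of the final $g_j$ that can be achieved from the history $x$. It is obtained by backward induction.

We interpolate these values into a continuous process $V_j$. It starts at zero and rises linearly to $V_j(\varnothing)$. When an action is chosen, it rises linearly to the conditional expectation of its next value $V'$. It then passes to $V'$ as a continuous $P_0$-martingale, constructed as follows. The randomized quantile transformation produces from the response a standard normal variable of which $V'$ is a function. Join zero to this variable by an independent Brownian bridge. Reveal the resulting Brownian path gradually, let $V_j$ be the conditional expectation of $V'$, and then reveal the response.

Stopping is treated as a last action, with response $\theta_j$ and $V'=g_j$. Thus $V_j$ is a continuous $P_0$-submartingale in $[0,e^M]$ which ends at $g_j$. Its path is generated from $(X_j,\theta_j)$ by a fixed randomization, which we use under all priors and independently for different units.

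Let $A_j$ be the indicator that $V_j$ ever reaches $e$. We call this event an alarm. If $A_j=0$, then $Y_j\le1$. We claim that, if $V_j(\varnothing)<e$, every one-unit procedure with $|v-m_j|\le2\pi$ satisfies

$$
h_j\le E_0\big[(2\varphi+\sigma_j\tau)(1-A_j)+KA_j\big]. \tag{5.3}
$$

To see this, modify the procedure at the alarm. If the alarm occurs during the linear rise caused by a decision, cancel that decision. If it occurs during an observed response, complete the response. In both cases, continue with the design attaining $V_j$ and report the final $m_j$. If the alarm occurs while $\theta_j$ is revealed, change nothing.

This is a legitimate randomized procedure. It agrees with the original one when $A_j=0$, and it has $E_0g_jA_j\le eE_0A_j$ by optional stopping. Since $|v-m_j|\le2\pi$ implies $\varphi\le e^{2\pi}(e+g_j)$, applying (5.1) to it gives (5.3).

*Step 4. Few alarms occur, with sufficient probability.* Run the processes $V_j$ along the given $n$-unit procedure. Perform their initial rises, and their last actions, one unit after another, so that only one unit moves at a time.

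Choose the integer $R$ with $8\lambda\le2^R<16\lambda$. For $0\le r\le R$, let

$$
a_r\equiv\exp(2^r),\qquad k_r\equiv2^{R-r+1}-1,
$$

and let $N_r$ be the number of units for which $V_j$ reaches $a_r$. Thus $N_0=\sum_jA_j$. Put $a_{R+1}\equiv\infty$, $k_{R+1}\equiv0$ and

$$
B\equiv\{N_r<k_r\text{ for all }r\le R\},\qquad
\Gamma\equiv\prod_{r<R}(6a_r)^{k_r}\le\exp(6R2^R)\le e^{Kb}.
$$

We claim that

$$
P_s(B)\ge1/(2\Gamma),\qquad|s|\le1. \tag{5.4}
$$

Let $L_j$ be the conditional $P_s$-expectation of $(dG_j^0/dG_j^s)(\theta_j)$ given the past. It lies in $[2/3,2]$ and changes only while unit $j$ moves. By change of measure, $V_jL_j$ is a $P_s$-submartingale.

For each $r$, attach to each of the first $k_r$ units reaching $a_r$ the factor

$$
\frac{V_j-a_r/2}{a_r/2}\cdot\frac{L_j}{L_j^{(r)}},
$$

where $L_j^{(r)}$ is the value of $L_j$ when $V_j$ first reaches $a_r$. The factor equals one until that time. It is frozen when $V_j$ subsequently hits $a_r/2$ or $a_{r+1}$.

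These factors are nonnegative submartingales, and at most one of them moves at a time. Their final product $F$ therefore has $E_sF\ge1$. A factor of level $r<R$ is at most $6a_{r+1}/a_r=6a_r$, and the single factor of level $R$ is at most $6e^M$. Hence $F\le6e^M\Gamma$ everywhere and $F\le\Gamma$ on $B$.

Suppose $F>0$ and $\Omega$ does not occur. A unit carrying a factor of level $r$ then either reaches $a_{r+1}$ or ends with $g_j>a_r/2$. In the second case $Y_j>\max(1,2^{r-1})$. Since $4\lambda\le2^{R-1}$, fewer than $2^{R-r}=k_r-k_{r+1}$ units can do this.

Thus, if $N_r\ge k_r$, more than $k_{r+1}$ units reach $a_{r+1}$. Iterating, some unit would reach $a_{R+1}=\infty$. It follows that $\{F>0\}\subseteq\Omega\cup B$, and so

$$
1\le6e^M\Gamma P_s(\Omega)+\Gamma P_s(B).
$$

By (5.2), the first term is at most $1/2$ for large $K_0$. This proves (5.4).

In particular, fewer than $k_r$ units have $V_j(\varnothing)\ge a_r$. For a unit with $V_j(\varnothing)\ge e$, apply (5.1) to the design attaining $V_j(\varnothing)$, with report $m_j$. This gives $h_j\le2\{e+V_j(\varnothing)\}+4\le6V_j(\varnothing)$. Consequently,

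$$
\sum_{j:V_j(\varnothing)\ge e}\log(1+h_j)\le3\sum_{r<R}k_r2^{r+1}\le Kb. \tag{5.5}
$$

It remains to bound $h\equiv\sum_{j:V_j(\varnothing)<e}h_j$.

*Step 5. Complex priors.* For $1/2\le\omega\le1$, define the polynomial in $t$

$$
z(t,\omega)\equiv\int E_{\theta_1,\ldots,\theta_n}\big[2^{-N_0}e^{i\omega(\widehat S_n-S_n)-C}\big]\prod_jG_j^t(d\theta_j).
$$

We claim that, for a universal $0<y_0\le1/2$,

$$
|z(s+iy,\omega)|\le e^{-yh/16},\qquad|s|\le1,\quad0\le y\le y_0. \tag{5.6}
$$

Apply Lemma 5.2 with $\zeta=e^{i\omega\widehat S_n}$ and $r_j=E[2^{-A_j}|X_j,\theta_j]e^{-i\omega U_j-C_j}$. Any $\zeta_j$ can be written as $e^{i\omega v}$ with $|v-m_j|\le\pi/\omega$. We must therefore bound

$$
z_j\equiv E_0[(1+t\sigma_j/8)Z],\qquad Z\equiv2^{-A_j}e^{i\omega W-C_j},\qquad t=s+iy.
$$

Since $\zeta_j$ may be multiplied by a constant phase, it suffices to bound $\operatorname{Re}z_j$. If $V_j(\varnothing)\ge e$, then $|Z|\le1/2$ and $|z_j|\le1$.

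Suppose $V_j(\varnothing)<e$. When $A_j=0$, we have $C_j\le1$ and $|\omega W|\le\pi+1<2\pi$. On this range,

$$
W^2+C_j\le K(1-\operatorname{Re}Z),\qquad
\varphi+|\tau(W)-\omega^{-1}\operatorname{Im}Z|\le K(W^2+C_j).
$$

When $A_j=1$, we have $1-\operatorname{Re}Z\ge1/2$. Hence (5.3) gives

$$
h_j\le KE_0(1-\operatorname{Re}Z)+\omega^{-1}E_0[\sigma_j\operatorname{Im}Z].
$$

For $y\le y_0\equiv\min(1/2,4/K)$, it follows that

$$
\operatorname{Re}z_j\le1-\tfrac12E_0(1-\operatorname{Re}Z)-\tfrac y8E_0[\sigma_j\operatorname{Im}Z]\le1-yh_j/16.
$$

This proves (5.6).

*Step 6. A contour shift.* Let $q\equiv K_1b\ge1$, with $K_1$ to be chosen, and suppose $h>32q/y_0$. Define a positive measure on the line by

$$
\mu(D)\equiv\int_{-1}^1e^{-qs^2}E_s\big[2^{-N_0}e^{-C};\ \widehat S_n-S_n\in D\big]\,ds .
$$

Its Fourier transform is $\widehat\mu(\omega)=\int_{-1}^1e^{-qs^2}z(s,\omega)\,ds$. Move this integral to the other three sides of the rectangle in (5.6). The integrand has modulus at most $e^{-3q/4}$ on the vertical sides and $e^{-7q/4}$ on the top. Thus,

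$$
|\widehat\mu(\omega)|\le3e^{-3q/4},\qquad1/2\le\omega\le1. \tag{5.7}
$$

Let $\mu_0$ be the restriction of $\mu$ to $[-\lambda,\lambda]$. The remaining mass is at most $2\alpha$. For large $K_0$ we have $\alpha\le1/(4\Gamma)$, so that (5.4) bounds the mass of $\mu_0$ from below:

$$
\|\mu_0\|\ge q^{-1/2}2^{-k_0}e^{-\lambda}/(4\Gamma)\ge q^{-1/2}e^{-Kb}.
$$

Let $N\equiv\lceil40\lambda\rceil$ and let $Q$ be the Taylor polynomial of $\widehat\mu_0$ of degree $N-1$ at zero. On $[0,1]$,

$$
|\widehat\mu_0-Q|\le\|\mu_0\|\lambda^N/N!\le14^{-N}\|\mu_0\|.
$$

The extremal property of Chebyshev polynomials, applied to $\operatorname{Re}Q$, gives $\|\mu_0\|=Q(0)\le6^N\sup_{[1/2,1]}|Q|$. Hence $\sup_{[1/2,1]}|\widehat\mu_0|\ge6^{-N}\|\mu_0\|/2$. Together with (5.7), this yields

$$
q^{-1/2}e^{-Kb}\le3e^{-3q/4}+2\alpha,
$$

where $K$ depends on neither $K_0$ nor $K_1$. This is false if $K_1$ is a large universal constant and $K_0\ge K_1$.

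Therefore $h\le32K_1b/y_0$. Adding (5.5) and letting $h_j\uparrow\Lambda_j$, we obtain $H\le Kb$. $\square$

PROOF OF THEOREM 3.1. Multiply the utilities and costs by $\lambda/\delta$, so that $\alpha_n^*(\lambda)\le\alpha$. Put

$$
p\equiv\log(1/\alpha),\qquad b\equiv K_0\lambda\log(2\lambda)\ge1,\qquad M\equiv p-6b.
$$

It suffices to prove $\alpha_n^{uv}(p)\le\alpha e^{8b}$, which is trivial if $M\le1$. Otherwise, $\alpha<e^{-M-b}$, so $H\le b$ by Theorem 4.1(ii). Then $M+5H+1\le p$, and Theorem 4.1(i) gives

$$
\alpha_n^{uv}(p)\le2e^{b-M}=2\alpha e^{7b}.
$$

This proves (1.4). For (3.2), take $\lambda=\max\{1,\eta p/(K\log(2p))\}$, with $K\ge2$ the constant in (1.4). $\square$

PROOF OF THEOREM 3.2. Proceed in rounds $k=1,\ldots,d$, reading each unit as soon as it has shown a tail. Let $n_k$ be the number of units with no tail before round $k$. If $kn_k\le d$ or $k=d$, read them all and report $S_n$. Otherwise toss each of their coins.

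The cost exceeds one only if $n_k>d/k$ for every $k$. In that case $n_{\lfloor d/i\rfloor}>i$ for $i\le d$. We can then choose $d$ distinct units, the $i$th of which begins with $\lfloor d/i\rfloor-1$ heads. The probability of this is at most

$$
d^{2d}\exp\Big\{-4\sum_{i=1}^d(\lfloor d/i\rfloor-1)\Big\}\le d^{-2d}e^{8d}\le d^{-d}.
$$

Now consider a "$u,v$" procedure. Let the $\theta_j$ be uniform and condition on the seeds. Suppose unit $j$ shows only heads. Let $k_j\in\{1,\ldots,d\}$ be the number of the action at which it is first read, or $k_j=d$ if it is never read.

Since $n>\delta d$, there is a set $J$ with $\delta d<\sum_{j\in J}k_j\le(\delta+1)d$. With probability at least $e^{-4(\delta+1)d}$, the first $k_j$ potential tosses are heads for all $j\in J$. On this event, either the cost exceeds $\delta$ or a unit in $J$ is unread. In the second case the error is at least $d>\delta$ with conditional probability at least $1/2$. $\square$

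PROOF OF THEOREM 2.1. By scaling, take $\delta=1$. Suppose an estimator has $P\{\Delta>1\}\le\alpha$ for all priors. It suffices to show that $\alpha_n^{uv}(110)\le12\alpha$ when $0<\alpha\le e^{-100}$, since larger $\alpha$ can be absorbed in $K$. Write $\alpha=e^{-100\lambda}$, so that $\lambda\ge1$.

We use Lévy's inequalities ([7], Proposition 2.3). For independent symmetric $\xi_j$, both $P\{\max_j|\xi_j|>t\}$ and $P\{\max_k|\sum_{j\le k}\xi_j|>t\}$ are at most $2P\{|\sum_j\xi_j|>t\}$.

*Step 1. Reduction to bounded utilities.* For any priors, let $m_j$ be posterior medians and let $U_j'$ be conditionally independent copies of $U_j$. Then

$$
P\{\max_j|U_j-m_j|>2\}\le2P\{\max_j|U_j-U_j'|>2\}\le4P\Big\{\Big|\sum_j(U_j-U_j')\Big|>2\Big\}\le8\alpha.
$$

Let $\varepsilon_j$ be the minimax risk for estimating $U_j$ under the loss $\min\{1,(|w|-2)_+\}$. By Lemma 5.1, it is the supremum of the Bayes risks. Independence of the units now gives $1-\prod_j(1-\varepsilon_j)\le8\alpha$.

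Let $m_j^*$ be independent minimax rules, with infinite reports replaced by zero, and append their seeds to the $X_j$. Then $P\{\max_j|U_j-m_j^*|>3\}\le8\alpha$ for all priors. Let $\widetilde U_j$ be $U_j-m_j^*$ truncated to $[-3,3]$. The estimator $\widehat S_n-\sum_jm_j^*$ is within one of $\sum_j\widetilde U_j$, except with probability $9\alpha$. Every subsum $\sum_{j\in J}\widetilde U_j$ has a randomized estimator $T_J$ with the same property, based on the units in $J$: simulate the other units and subtract their utilities.

*Step 2. Exponential duality.* This step follows the method of [6]. For $G^\pm\in\mathcal G_j$, let

$$
F_j^\pm(x)\equiv\int e^{\mp\lambda\widetilde U_j}f_j(x|\theta)G^\pm(d\theta),\qquad
\rho_j\equiv\sup_{G^+,G^-}\int(F_j^+F_j^-)^{1/2}d\nu_j\ge1.
$$

For $D>0$,

$$
\min_{|v|\le D}\tfrac12(F_j^+e^{\lambda v}+F_j^-e^{-\lambda v})\le(F_j^+F_j^-)^{1/2}+e^{-\lambda D}(F_j^++F_j^-).
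$$

Lemma 5.1 with large $D$ gives a rule $v_j$ for which the average of the two numbers $\sup_GE_Ge^{\pm\lambda(v_j-\widetilde U_j)}$ is at most $2^{1/n}\rho_j$. Adding a constant to $v_j$ makes both numbers equal to their geometric mean. Hence,

$$
P\Big\{\Big|\sum_j(v_j-\widetilde U_j)\Big|>110\Big\}\le4e^{-110\lambda}\prod_j\rho_j .
$$

The estimator $\sum_j(m_j^*+v_j)$ thus has the required property, provided that

$$
\prod_j\rho_j\le e^{10\lambda}. \tag{5.8}
$$

*Step 3. Proof of* (5.8). Fix pairs $G_j^\pm$, with marginal densities $f_j^\pm$. Put

$$
r_j\equiv\int(F_j^+F_j^-)^{1/2}d\nu_j,\qquad
e^{-\kappa_j}\equiv\int(f_j^+f_j^-)^{1/2}d\nu_j .
$$

Since $r_j\le e^{3\lambda-\kappa_j}$, units with $\kappa_j>10\lambda$ can be discarded from $\prod_jr_j$.

For the other units, define a law $Q$ as follows. Independently for each $j$, draw $X_j$ from the density $e^{\kappa_j}(f_j^+f_j^-)^{1/2}$. Then draw $\widetilde U_j^\pm$ independently from the two posteriors. With $D_j\equiv\widetilde U_j^--\widetilde U_j^+$, Jensen's inequality gives

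$$
r_j\le e^{-\kappa_j}(E_Qe^{\lambda D_j})^{1/2}. \tag{5.9}
$$

Let $J$ be a set with $\kappa_J\equiv\sum_{j\in J}\kappa_j\le20\lambda$. By the Cauchy–Schwarz inequality,

$$
Q\Big\{\Big|T_J-\sum_{j\in J}\widetilde U_j^\pm\Big|>1\Big\}\le e^{\kappa_J}(9\alpha)^{1/2}.
$$

Hence $Q\{|\sum_JD_j|>2\}\le\beta\equiv6e^{-30\lambda}$.

Let $\xi_j$ be the difference of two independent copies of $D_j$, so that $|\xi_j|\le12$. By Lévy's inequality, the partial sums of the $\xi_j$, $j\in J$, started at any index, leave $[-4,4]$ with probability at most $4\beta$. They are at most 16 in modulus when they first do so. Restarting at each exit, as in [5], we find $Q\{|\sum_J\xi_j|>16k\}\le(4\beta)^k$. Thus,

$$
E_Q\exp\Big(\lambda\sum_J\xi_j\Big)\le\sum_{k\ge0}e^{16\lambda(k+1)}(4\beta)^k\le2e^{16\lambda}.
$$

Since $Q\{\sum_JD_j\le2\}\ge1/2$, it follows that $E_Q\exp(\lambda\sum_JD_j)\le4e^{18\lambda}$. By (5.9),

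$$
\prod_{j\in J}r_j\le e^{10\lambda-\kappa_J}.
$$

Partition the units into sets with $10\lambda\le\kappa_J\le20\lambda$ and at most one set with $\kappa_J<10\lambda$. The former contribute at most one each, and the latter at most $e^{10\lambda}$. Taking the supremum over the pairs $G_j^\pm$ proves (5.8). $\square$
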